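# Optimal entanglement from an analogue Dynamical Casimir Effect in a fluctuating condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinor condensate with a modulated Zeeman energy converts vacuum fluctuations into entangled atom pairs. Within Bogoliubov theory, we find the best inseparability sum that any modulation can reach when the atom number or the magnetic field varies from shot to shot. A sum rule gives a floor that is independent of the modulation time. For weak noise of width σ, the floor is linear in σ, and we construct sequences that attain its exact prefactor. A single echo before detection lowers the sum to O(σ^r), for any prescribed r. All sequences have a duration logarithmic in 1/σ.

## 1. Introduction

A field that starts in its vacuum does not stay empty when its boundary conditions move [1]. This Dynamical Casimir effect (DCE) has been seen in superconducting circuits [2,3]. The quanta appear in pairs, and their entanglement distinguishes amplified vacuum from amplified classical noise.

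In Bose-Einstein condensates (BECs), the effect can be driven in density modes [4] or spin modes [5,6]. Lange et al. [7] modulated the quadratic Zeeman energy (QZE) sinusoidally within the stable regime. They measured an inseparability sum of 1.51 ± 0.17, where separable states give at least 2 [8,9]. They also identified atom-number fluctuations as the cause of a fourfold broadening of the resonance, and as one reason why the excited resonances were invisible without a seed. Entanglement of parametrically excited density modes has since been observed [10].

On the theoretical side, Ref. [11] treats periodic modulation with temperature and weak damping. Repeated frequency jumps squeeze faster than a sinusoid, and optimal switching laws are known [12–15]. Time-optimal control of the QZE has also been studied [16]. These optimizations assume the same Hamiltonian in every shot. The oscillator echo of Ref. [17] cancels shot-to-shot fluctuations of a force, but does not address a fluctuating frequency. For spins, shaped pulses compensate an unknown detuning arbitrarily well [18]. To our knowledge, the corresponding limit for pair creation has not been determined.

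Here we solve this problem. If the mode energy has a shot-to-shot density ρ of small width σ, the best inseparability sum over all waveforms, durations and local-oscillator phases is

$$
\mathcal I_{\rm opt}=\frac{2L}{\pi}\Big(\int\sqrt{\rho(\lambda)}\,d\lambda\Big)^2[1+o(1)].\tag{1}
$$

The time L is fixed by the pair coupling, the type of noise and the allowed QZE range. The sequences that attain (1) are not periodic. We also prove that one echo replaces the linear dependence on σ by an arbitrarily high power. All results are analytical.

## 2. Theoretical description

We use the Bogoliubov Hamiltonian of one trap mode from Ref. [7], with ħ = 1, and include a random offset λ that is constant during a shot:

$$
\hat h=[\varepsilon(t)+\lambda](\hat a_1^\dagger\hat a_1+\hat a_{-1}^\dagger\hat a_{-1})+(g+\beta\lambda)(\hat a_1^\dagger\hat a_{-1}^\dagger+{\rm H.c.}).\tag{2}
$$

Here ε = E_j + q is the sum of the mode energy and the QZE. The pair coupling is g = |U₁χ_jj|, with spin interaction U₁ and mode overlap χ_jj.

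We assume |β| ≤ 1. An offset of the QZE has β = 0. For the ground mode, E₀ = U₁χ₀₀ to first order in U₁, so atom-number noise has β = sign U₁. This is −1 for ⁸⁷Rb.

The levels ±1 are initially empty. A *drive* is any measurable function on any interval [0,T] with values in a stable window,

$$
g<\varepsilon_-\le\varepsilon(t)\le\varepsilon_+,\qquad \varepsilon_-<\varepsilon_+ .
$$

The drive and the local-oscillator phase are chosen freely, but are the same in every shot.

In the modes $(\hat a_1+\hat a_{-1})/\sqrt2$ and $i(\hat a_1-\hat a_{-1})/\sqrt2$, Eq. (2) splits into two identical oscillators. Their quadratures obey $\frac{d}{dt}(x,p)^T=-J(H+\lambda B)(x,p)^T$, with

$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H={\rm diag}(\varepsilon+g,\varepsilon-g),\qquad B={\rm diag}(1+\beta,1-\beta)\ge0 .
$$

The variances V_d(θ) and V_s(θ+π/2) of Ref. [7] refer to the same quadrature of these two oscillators. They have a common value v(λ), equal to 1 in vacuum. All means vanish, so the measured sum is

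$$
\mathcal I=V_d+V_s=2\int v(\lambda)\rho(\lambda)\,d\lambda .
$$

Write the direction of the measured quadrature as Jn, with |n| = 1. The propagator Φ satisfies Φ^T JΦ = J, so v = |Φ^T Jn|² = |Φ⁻¹n|². In the backward time s = T − t, this reads

$$
\frac{dy}{ds}=J(H+\lambda B)y,\qquad y(0)=n,\qquad v(\lambda)=|y(T)|^2.\tag{3}
$$

All sequences below are described in backward time and are played in reverse order in the laboratory. Any λ-dependent family of solutions satisfies

$$
\frac{d}{ds}\det(y,\partial_\lambda y)=\det(y,JBy)=y^TBy\ge0 .\tag{4}
$$

Thus the offset always turns the squeezing axis in the same sense.

### 2.1. Noise-free case

We set λ = 0 and call $\int_0^\infty y^TBy\,ds$ the *delay* of a drive. We define L as the smallest delay over all drives and unit vectors n.

Let ϑ be the polar angle of y, and let φ = 2ϑ − π. Then

$$
\frac{d\varphi}{ds}=2(\varepsilon-g\cos\varphi),\qquad \frac{d\ln|y|^2}{ds}=-2g\sin\varphi,\qquad y^TBy=|y|^2(1-\beta\cos\varphi).
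$$

Following the dynamic-programming method, we consider

$$
f'(\varphi)=\max_{\varepsilon\in\{\varepsilon_-,\varepsilon_+\}}\frac{2gf\sin\varphi-1+\beta\cos\varphi}{2(\varepsilon-g\cos\varphi)} .\tag{5}
$$

The right side is globally Lipschitz in f. For a solution f, the function W₀(y) = |y|²f(φ) satisfies

$$
\nabla W_0\cdot JHy+y^TBy\ge0\tag{6}
$$

throughout the window, with equality at the maximizing ε.

Equation (5) has a positive 2π-periodic solution. To see this, impose f(2π) = c and follow one turn of φ, starting from |y| = 1. By (6), f(0) is the minimum over drives of ∫y^T By ds + c|y_end|². This minimum is positive for c = 0. It is below c for large c, because using ε₋ where sin φ > 0 and ε₊ elsewhere gives |y_end| < 1. By continuity, f(0) = c for some c > 0. The same representation, started at any angle, shows f > 0.

The maximizing drive uses ε₋ where the numerator of (5) is positive. This set is nonempty, since f is periodic, and it is a single arc. Indeed, it is the subset of (0,π) where

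$$
f>h(\varphi)=\frac{1-\beta\cos\varphi}{2g\sin\varphi}.
$$

At an endpoint of a component inside (0,π), we have f = h and f′ = 0. Hence h′ ≤ 0 at a left endpoint and h′ ≥ 0 at a right endpoint. Since h′ has the sign of β − cos φ, the closure of every component contains arccos β. Two components cannot meet there: f increases along the left one, so it cannot end at the minimum of h.

The maximizing drive is therefore a square wave with two switches per period. Along it, W₀ decreases by a fixed factor in each period, and its delay equals W₀(n).

For any other drive, each turn adds at least a fixed multiple of |y|² to the delay. A finite delay thus forces y → 0, and (6) bounds the delay below by W₀(n). Consequently,

$$
L=\min_\varphi f(\varphi)>0 .\tag{7}
$$

On each of the two arcs, f follows by elementary integration of

$$
\Big(\frac{f}{\varepsilon-g\cos\varphi}\Big)'=-\frac{1-\beta\cos\varphi}{2(\varepsilon-g\cos\varphi)^2}.
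$$

### 2.2. Fluctuating case

We now bound the area under 1/v(λ), uniformly in T. The first step is the standard Weyl-function construction for canonical systems [19]. Its use here is modelled on the sum rules for passive networks [20].

For Im z ≥ 0, let ψ solve dψ/ds = J(H+zB)ψ with ψ(T) = κ(i,1)^T. The rotation-invariant quantity Ω(ψ) = Im(ψ₁ψ₂*) obeys dΩ/ds = −(Im z)ψ†Bψ. Therefore

$$
\Omega(\psi(0))=|\kappa|^2+{\rm Im}\,z\int_0^T\psi^\dagger B\psi\,ds>0 .\tag{8}
$$

In particular, ψ(0) has a nonzero component along Jn. We choose κ such that

$$
\psi(0)=F(z)\,n+Jn .
$$

The function F is analytic on the closed upper half-plane, and Im F = Ω(ψ(0)) > 0.

For real z = λ, the determinant det(y,ψ) is conserved and equals 1. At s = T this gives |κ|²|y(T)|² = 1, so Im F(λ) = 1/v(λ). A positive harmonic function that is continuous up to the real axis is at least the Poisson integral of its boundary values. With Λ = Im F(iη) and η > 0, we obtain

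$$
\int\frac{d\lambda}{v(\lambda)(1+\lambda^2/\eta^2)}\le\pi\eta\Lambda .\tag{9}
$$

To bound Λ, put z = iη, χ = Im ψ/Λ and ζ = Re ψ/Λ. Then

$$
\chi(0)=n,\qquad \frac{d\chi}{ds}=JH\chi+\eta JB\zeta .
$$

Since |Im ψ(T)|² = |κ|², Eq. (8) becomes

$$
\frac1{\eta\Lambda}=\frac{|\chi(T)|^2}{\eta}+\int_0^T(\chi^TB\chi+\zeta^TB\zeta)\,ds .\tag{10}
$$

Suppose that W is continuously differentiable and homogeneous of degree two, with |∇W| ≤ 2D|y| and ηD ≤ 1. Suppose also that, throughout the window,

$$
\nabla W\cdot JHy+y^TBy\ge\|B\|D^2\eta^2|y|^2 .\tag{11}
$$

The elementary inequality

$$
\eta|\nabla W(\chi)\cdot JB\zeta|\le\|B\|D^2\eta^2|\chi|^2+\zeta^TB\zeta
$$

then gives dW(χ)/ds ≥ −χ^T Bχ − ζ^T Bζ. Homogeneity gives W(χ(T)) ≤ D|χ(T)|² ≤ |χ(T)|²/η. Integrating and using (10), we find

$$
W(n)\le\frac1{\eta\Lambda}.\tag{12}
$$

It remains to choose W. For W₁ = −βy₁y₂/(ε₊+g), the left side of (11) equals

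$$
\Big[1+\beta-\beta\frac{\varepsilon+g}{\varepsilon_++g}\Big]y_1^2+\Big[1-\beta+\beta\frac{\varepsilon-g}{\varepsilon_++g}\Big]y_2^2\ \ge\ \frac{\varepsilon_--g}{\varepsilon_++g}|y|^2 .
$$

Together with (6), this shows that W = (1−C₁η²)W₀ + C₁η²W₁ is admissible for a large fixed C₁ and all small η. It satisfies W(n) ≥ L − O(η²). Equations (9) and (12) now give the sum rule

$$
\boxed{\int\frac{d\lambda}{v(\lambda)(1+\lambda^2/\eta^2)}\le\frac{\pi}{L}(1+C\eta^2)\qquad(0<\eta\le\eta_0).}\tag{13}
$$

The constants C and η₀ depend only on g, β and ε±. The rule holds for every drive, duration and local-oscillator phase.

### 2.3. Several modes and loss

For QZE noise (β = 0), an explicit bound holds with no restriction on ε(t). Take W = D|y|² with D = 1/(g+√(g²+η²)). Since |y^T JHy| ≤ g|y|² and 1 − 2gD = D²η², condition (11) holds. For every η > 0,

$$
\int\frac{d\lambda}{v(\lambda)(1+\lambda^2/\eta^2)}\le\pi\big(g+\sqrt{g^2+\eta^2}\big).\tag{14}
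$$

This extends to any finite number of modes with arbitrary number-conserving linear couplings. Now g bounds the norm of the pair-coupling matrix, and we choose coordinates in which p₁ is measured.

The solutions with ψ(T) = (ic,c), for a complex vector c, have ψ(0) = (Fc′,c′). The matrix F is symmetric because the flow is symplectic, and the vector form of (8) gives Im F > 0. On the real axis, conservation of Im(ψ_p†ψ_x) shows that Im F is the inverse of the vacuum-normalized covariance matrix of the p quadratures. Hence 1/v ≤ Im F₁₁. Applying (10)–(12) with c′ a real unit eigenvector of Im F(iη) bounds each eigenvalue by 1/(ηD). This proves (14) for several modes.

Loss cannot evade the sum rules. With damping at rate γ and any thermal occupation,

$$
v\ge e^{-\gamma T}|y(T)|^2+\gamma\int_0^Te^{-\gamma s}|y(s)|^2\,ds .
$$

The right side is a convex combination of the variances of truncated drives. Convexity of 1/v therefore preserves (13) and (14).

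## 3. Modulation sequences

We next construct drives that saturate (13). Asymptotic estimates are written in units with g = 1. A *sequence* is a finite list of holds at ε₋ and ε₊, and Y(λ) denotes its propagator in (3).

Every G in SL(2,ℝ) equals Y(0) for some sequence. Let A± = JH(ε±). The flows exp(sA±) are periodic, so negative times can be replaced by positive ones. The matrices A₊, A₋ and [A₊,A₋] are linearly independent. For a small fixed t ≠ 0, the map

$$
(s_1,s_2,s_3)\mapsto e^{s_1A_+}e^{s_2A_-}e^{tA_+}e^{s_3A_-}e^{-tA_+}
$$

therefore covers a neighbourhood of the identity, with hold times analytic in the target. The powers of this neighbourhood cover the connected group SL(2,ℝ).

Targets in a compact set thus need only a bounded duration, and then Y(λ) = G + O(λ) uniformly. We call these *short sequences*.

### 3.1. Square-wave resonance

Let n be a unit vector at which f is minimal. Let M(λ) propagate two periods of the square wave of section 2.1, starting at that angle. Then M(0)n = μn with 0 < μ < 1. Near λ = 0, we diagonalize analytically:

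$$
M=S\,{\rm diag}\big(\mu(\lambda),\mu(\lambda)^{-1}\big)S^{-1},\qquad S=\big(n(\lambda),\tilde n(\lambda)\big),\qquad\det S=1,\qquad n(0)=n .
$$

We apply (4) to the solution starting at n(λ), over infinitely many periods, and to the one starting at ñ(λ), over two periods. At λ = 0 this gives

$$
\det(\partial_\lambda n,n)=L,\qquad\det(\tilde n,\partial_\lambda\tilde n)\ge0 .\tag{15}
$$

Choose the integer k such that b = μ^k/√σ lies in (μ,1]. Then k = O(ln 1/σ). Put λ = σu and restrict to |u| ≤ σ^{−1/2}. In this range kλ → 0, so μ(λ)^k = μ^k[1+o(1)] uniformly.

By (15), S(λ)⁻¹n = (1+O(λ), Lλ+O(λ²))^T. Therefore

$$
\sigma^{-1/2}M^kn=S(0)\,{\rm diag}(b,b^{-1})\begin{pmatrix}1\\Lu\end{pmatrix}+o(1)(1+|u|).\tag{16}
$$

A short sequence replaces the constant matrix in (16) by any fixed element of SL(2,ℝ).

### 3.2. Shear blocks

Let K be a short sequence with K(0) = S(0)JS(0)⁻¹. It exchanges the contracting and expanding directions. The block M^k K M^k therefore squeezes and then unsqueezes, and only the amplified effect of λ remains.

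Set X = S⁻¹KS = J + O(λ). Its lower right entry is X₂₂ = det(n(λ),Kñ). Using K(0)ñ(0) = −n, we find at λ = 0

$$
-\partial_\lambda X_{22}=L+\det\big(K\tilde n,\partial_\lambda(K\tilde n)\big)\equiv c_K\ge L ,
$$

where the inequality follows from (4) and (15). Hence

$$
S^{-1}M^kKM^kS=\begin{pmatrix}\mu(\lambda)^{2k}X_{11}&X_{12}\\X_{21}&\mu(\lambda)^{-2k}X_{22}\end{pmatrix}
=\begin{pmatrix}0&-1\\1&-c_Ku/b^2\end{pmatrix}+o(1)(1+|u|).
$$

The leading matrix is Σ(c_K u/b²)J, where

$$
\Sigma(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
$$

Conjugation by a diagonal matrix rescales the argument of Σ by any positive factor. With short sequences on both sides, the block thus realizes Σ(u), with error o(1)(1+|u|) and duration O(ln 1/σ).

### 3.3. Shaped resonances

Let Q be a polynomial of degree 2d ≥ 2 that is positive on the real axis and satisfies ∫du/Q = π/L. We show that d − 1 shear blocks produce the line shape Q. The factorization is the classical continued-fraction algorithm for Hermite–Biehler polynomials [21]. It plays the role that the Shinnar–Le Roux algorithm has for spins [22].

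Write Q = |E|², where the polynomial E has all its zeros in the upper half-plane. The real polynomial vector P = (Re E, Im E)^T has degree d and no real zero. Its polar angle has a positive derivative and increases by dπ in total.

For d ≥ 2, rotate P so that its leading coefficient points along the second axis. Then P₁ has exactly d − 1 zeros u_j, all real and simple. Since P₂/P₁ increases between its poles,

$$
\frac{P_2}{P_1}=cu+c_0-\sum_j\frac{r_j}{u-u_j},\qquad c>0,\quad r_j>0 .
$$

The vector Σ(−cu−c₀)P has the same properties as P, with d replaced by d − 1. Iterating down to degree one gives constant matrices G_j in SL(2,ℝ) and a number ℓ > 0 with

$$
P=\mathcal T(u)\begin{pmatrix}1\\ \ell u\end{pmatrix},\qquad\mathcal T=G_d\Sigma(u)G_{d-1}\cdots\Sigma(u)G_1 .\tag{17}
$$

To identify ℓ, write the second column of 𝒯 as a complex polynomial E^♯. From det 𝒯 = 1 we obtain Im(E^♯/E) = 1/Q. Since deg 𝒯 ≤ d − 1 and deg P = d, we also have E^♯/E = 1/(ℓu) + O(u⁻²). Closing the contour in the lower half-plane, where E has no zeros, gives ∫du/Q = π/ℓ. Thus ℓ = L.

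Every factor in (17) was realized in sections 3.1 and 3.2. We have obtained sequences of duration O(ln 1/σ) with

$$
\frac{v(\sigma u)}{\sigma}=Q(u)+o(1)(1+|u|)^{2d}\qquad(|u|\le\sigma^{-1/2}).\tag{18}
$$

For larger |u|, we use the general estimate

$$
v\le e^{2(g+|\lambda|)T}\le\sigma^{-C_2}e^{o(1)|u|}.\tag{19}
$$

## 4. Entanglement characterization

Let ρ(λ) = σ⁻¹ρ₁(λ/σ), where the fixed probability density ρ₁ satisfies $\int e^{c|u|}\rho_1\,du<\infty$ for some c > 0. This includes Gaussian and bounded noise. By (19), shots with |u| > σ^{−1/2} contribute less than any power of σ for the sequences considered here.

### 4.1. Optimal inseparability

The Cauchy–Schwarz inequality and (13) give, for every drive and every noise width,

$$
\mathcal I\ge\frac{2L}{\pi(1+C\eta^2)}\left(\int\sqrt{\frac{\rho(\lambda)}{1+\lambda^2/\eta^2}}\,d\lambda\right)^2>0 .\tag{20}
$$

No increase of the modulation time removes this floor. Dividing by σ, then taking σ → 0 and finally η → 0, proves the lower bound in (1).

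Conversely, take any nonconstant positive polynomial Q₀ and normalize it as in section 3.3. Equation (18) gives

$$
\frac{\mathcal I}{\sigma}\longrightarrow\frac{2L}{\pi}\int Q_0\rho_1\,du\int\frac{du}{Q_0}.\tag{21}
$$

To minimize this expression, fix 0 < δ < 1 and introduce the probability density

$$
w=(1-\delta)\frac{\sqrt{\rho_1}}{\int\sqrt{\rho_1}}+\frac{\delta}{\pi(1+u^2)} .
$$

Polynomials are dense in L² of any finite measure with an exponential moment. We may therefore choose real polynomials p_i that converge to w^{−1/2} in L²((ρ₁+e^{−|u|})du) and almost everywhere.

Put Q_i = p_i² + δ(1+u²). Dominated convergence gives lim ∫du/Q_i ≤ ∫w du = 1. Moreover,

$$
\lim_i\int Q_i\rho_1\,du\le\frac{(\int\sqrt{\rho_1}\,du)^2}{1-\delta}+\delta\int(1+u^2)\rho_1\,du .
$$

Since δ is arbitrary, we have proved

$$
\boxed{\lim_{\sigma\to0}\frac{\inf\mathcal I}{\sigma}=\frac{2L}{\pi}\Big(\int\sqrt{\rho_1}\,du\Big)^2.}\tag{22}
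$$

Any fixed relative accuracy is reached in a time O(ln 1/σ).

The same argument gives the best guarantee for every shot with |λ| ≤ σ. The lower bound follows by restricting the integral in (13) to this band. For the upper bound, take Q₀ = 1 + δu^{2d}. Its maximum on the band is 1 + δ, and ∫du/Q₀ → 2 as d → ∞. Thus

$$
\lim_{\sigma\to0}\frac1\sigma\inf\max_{|\lambda|\le\sigma}2v(\lambda)=\frac{4L}{\pi}.\tag{23}
$$

### 4.2. Comparison with periodic modulation

Expansion (16) applies to any resonant periodic drive, with L replaced by its own delay L′ ≥ L. The line shape is then |a₀+a₁u|² with det(a₀,a₁) = L′. Since |a₀|² + |a₁|² ≥ 2L′, the inseparability sum is at least 4σL′ to leading order. This holds both for the Gaussian average and for the worst shot in the band.

For Gaussian noise, (22) gives 4√(2/π) σL ≈ 3.19 σL. One shear block comes within 2.4% of this value: inserting Q₀ = 1 + u⁴/9 in (21) gives 4√(2/3) σL. For the worst shot, (23) improves on the periodic bound by a factor π.

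Numerical factors follow to leading order in g/ε₋. In this limit gf is constant, and the numerator of (5) is a sinusoid of amplitude √(4g²L²+β²), minus 1. If it is positive on an arc of half-width a, periodicity of f gives

$$
L\simeq\frac{\sqrt{\sec^2a-\beta^2}}{2g},\qquad\tan a-a=\frac{\pi\varepsilon_-}{\varepsilon_+-\varepsilon_-}.
$$

Reference [7] used ε/2π = (71 ± 48) Hz. With β = −1, this yields a ≈ 1.069 and L ≈ 0.91/g.

In the rotating-wave approximation, a sinusoid filling the same window reduces the coupling by the Bessel factor b₁ = J₁(48/71) ≈ 0.319. Its delay is (1−βb₁cos φ)/(2gb₁sin φ), where φ is set by the modulation frequency. The minimum is √(b₁⁻²−1)/(2g) ≈ 1.49/g. The weak-noise inseparability sums, in units of σ/g, are:

| Drive | Gaussian average | Worst shot in the band |
|---|---|---|
| Sinusoid | ≥ 5.9 | ≥ 5.9 |
| Any fixed periodic waveform | ≥ 3.6 | ≥ 3.6 |
| Optimal sequence | 2.9 | 1.2 |

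### 4.3. Single echo

The floor rests on B ≥ 0. We now allow one hold of length τ just before detection, during which the pair coupling is off and the offset enters with the opposite sign. For atom-number noise, a candidate is to transfer the condensate to a hyperfine level that reverses the differential mean-field shift. We treat this echo as ideal.

Its λ-independent phase is absorbed into the local oscillator. The initial vector in (3) then becomes R(−λτ)n, where R(α) = exp(αJ). In the spirit of composite pulses [23], we show that this one echo suffices for cancellation to any order.

Suppose that a fixed sequence Y and a fixed τ satisfy

$$
\det\big(n(\lambda),Y(\lambda)R(-\lambda\tau)n\big)=O(\lambda^r).\tag{24}
$$

The determinant is the component along the expanding direction of M(λ). After k = O(ln 1/σ) further applications of M, we therefore have, for |λ| ≤ √σ,

$$
v\le C_3(\mu^{2k}+\lambda^{2r}\mu^{-2k}).
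$$

Choosing μ^{2k} of order σ^r gives 𝓘 = O(σ^r). For r = 2, Eq. (15) shows that τ = L and the empty sequence already satisfy (24).

For general r, we first realize a pure rotation. At ε = ε₊,

$$
J(H+\lambda B)=\xi ZJZ^{-1},\qquad\xi(\lambda)=\sqrt{(\varepsilon_++\lambda)^2-(g+\beta\lambda)^2},
$$

where Z(λ) in SL(2,ℝ) is diagonal and analytic near zero. Also ξ′(0) = (ε₊−βg)/ξ(0) > 0.

Hold for a time 2πm/ξ(0), with integer m, between short sequences for Z(0) and Z(0)⁻¹. Define ω = 2πmξ′(0)/ξ(0), and now rescale by u = ωλ. The rotation angle of the hold is 2πm + u + O(u²/ω). As m → ∞, the block tends to R(u), uniformly for bounded complex u.

Take r such blocks and set τ = rω. Before the l-th block, insert a short sequence for exp(X_l), where X_l is small, real, symmetric and traceless. As m → ∞, the left side of (24) tends to

$$
\Delta(u,X)=\det\big(n,\ R(u)e^{X_r}\cdots R(u)e^{X_1}R(-ru)\,n\big).
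$$

All functions are analytic in (u,X) near zero, and the convergence is locally uniform for complex arguments. Their derivatives therefore converge as well.

At X = 0, the function Δ vanishes identically. Its variation in X_l is

$$
\det\big(n,R(ju)X_lR(-ju)n\big),\qquad j=r-l+1,
$$

which ranges over all real combinations of cos 2ju and sin 2ju. The derivatives of orders 0,…,r−1 of the functions exp(2iju) at u = 0 form an invertible Vandermonde matrix. Hence the map from X to the first r Taylor coefficients of Δ has full rank r at its zero X = 0.

By the inverse function theorem, such a zero persists under perturbations that are small together with their first derivatives. For a sufficiently large finite m, a real X therefore cancels these r coefficients exactly. Neither m nor X depends on σ, so (24) holds. We conclude that

$$
\boxed{\mathcal I=O(\sigma^r)\quad\text{for every fixed }r,\text{ with one echo and duration }O(\ln 1/\sigma).}\tag{25}
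$$

The constants and the length of the echo depend on r.

## 5. Conclusion

Shot-to-shot fluctuations impose a floor on the inseparability sum of the analogue DCE that no modulation of the QZE within a stable window can remove. We have found its exact weak-noise value and sequences that attain it. In the window of Ref. [7], they improve on the sinusoid by a factor of about two for Gaussian noise, and about five for the worst shot in a band. One echo changes the scaling itself, from σ to any fixed power of σ.

The lower bound (20) holds at every noise width and survives loss. The matching constructions are asymptotic in σ and assume lossless evolution with sudden switching. They also require a condensate much larger than the number of created pairs, which grows as 1/σ without the echo and as σ^{−r} with it. We do not claim that this noise alone limited the value measured in Ref. [7]. The exact optimum for σL of order one remains open.
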